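# Wasserstein barycenters: a nearly linear-time algorithm, and LP-completeness for three measures in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute an $\varepsilon$-optimal fixed-support barycenter of $m$ measures on $n$ points, with its transport plans, in expected time $\widetilde O(mn^2+mn/\varepsilon^2)$. The best previous bound was $\widetilde O(mn^2/\varepsilon)$. The new bound is optimal up to logarithms for $n^{-1/2}\le\varepsilon\le1/4$. We also show that at high accuracy the problem is as hard as general linear programming, under a nearly linear-time reduction. This holds already for three measures in the Euclidean plane.

## 1. Problem and results

We are given probability vectors $u^1,\dots,u^m\in\mathbb R^n$, weights $\omega_k>0$ summing to 1, and costs $C_k\in[0,\bar C]^{n\times n}$. The fixed-support barycenter problem is
$$\mathrm{OPT}=\min\Big\{\sum_k\omega_k\langle C_k,X_k\rangle:\ X_k\ge0,\ X_k\mathbf 1=u^k,\ X_k^\top\mathbf 1=p\ \text{ for all }k\Big\}.$$
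An *$\varepsilon$-solution* is an exactly feasible $(p,X_1,\dots,X_m)$ of cost at most $\mathrm{OPT}+\varepsilon\bar C$. As is usual for this problem, we count real arithmetic operations, including square roots and logarithms. The notation $\widetilde O$ hides powers of logarithms of the input size and of $1/\varepsilon$.

Lin, Ho, Chen, Cuturi and Jordan (2020) study two questions. How fast can this problem be solved? Is it really harder than optimal transport?

### Previous work

The following are the best results I know; all citations are from memory.

| Method | Time, up to logarithms |
|---|---|
| Iterative Bregman projection (analysis by Kroshnin et al. 2019) | $mn^2/\varepsilon^2$ |
| Accelerated methods (Kroshnin et al. 2019; Guminov et al. 2019) | $mn^{5/2}/\varepsilon$ |
| FastIBP (Lin et al. 2020) | $mn^{7/3}/\varepsilon^{4/3}$ |
| Area convexity (Dvinskikh–Tiapkin 2021) | $mn^2/\varepsilon$ |
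| General LP solver (Lee–Sidford 2015) | $(mn)^{5/2}$ |
| Cutting planes (Lee–Sidford–Wong 2015) with a fast transport oracle | $mn^3$ |
| **This paper** | $mn^2+mn/\varepsilon^2$ |

Optimal transport and the case $m=2$ are flow problems, solvable to high accuracy in time $\widetilde O(n^2)$ (van den Brand et al. 2020). For $m\ge3$, none of the earlier bounds is nearly linear when $\varepsilon$ is polynomially small.

On the hardness side, Lin et al. showed that the standard constraint matrix is not totally unimodular for $m,n\ge3$. They left open whether another formulation could be easy. Reductions from general LP are known for two-commodity flow (Itai 1978; Ding–Kyng–Zhang 2022) and for three-way transportation with unstructured costs (De Loera–Onn 2006). Free-support barycenters are NP-hard when $m$ and the dimension grow, and polynomial-time computable in fixed dimension (Altschuler–Boix-Adserà 2021, 2022).

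### New results

**Theorem 1.** A randomized algorithm always returns an $\varepsilon$-solution, and has expected running time
$$\widetilde O\big(mn^2+mn/\varepsilon^2\big).$$
Conversely, any algorithm that returns a $\frac14$-solution with probability at least $2/3$ must read $\Omega(mn^2)$ cost entries.

The gain over $mn^2/\varepsilon$ is a factor of order $\min(1/\varepsilon,n\varepsilon)$, which reaches $\sqrt n$.

For the second result, a *box system* is a set $\mathcal P=\{x\in[0,1]^k:Ax=b\}$, where the data are integers of magnitude at most $U$ and $A$ has no zero row or column. If $A$ has $s$ nonzero entries, the *size* of the system is $S=s\log_2(2sU)$. Linear programming with bounded variables reduces to box systems by scaling, slack variables and bisection.

**Theorem 2.** From a box system of size $S$ one can construct, deterministically in time $\widetilde O(S)$:

- a set $\Omega\subset\mathbb Z^2$ of $n=O(S)$ points with coordinates of magnitude $n^{O(1)}$;
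- probability measures $\mu_1,\mu_2,\mu_3$ on $\Omega$ whose masses are multiples of $1/W$, for an integer $W=O(n)$;
- a number $\lambda$.

The barycenter objective $F(\nu)=\frac13\sum_{j=1}^3W_2^2(\nu,\mu_j)$ has the following properties.

1. $F(\nu)\ge\lambda$ for every probability measure $\nu$ on $\mathbb R^2$. The set $\{\nu:F(\nu)=\lambda\}$ consists of measures on $\Omega$ and is affinely isomorphic to $\mathcal P$.
2. From any finitely supported $\nu$ with $F(\nu)\le\lambda+\zeta$ one obtains, in nearly linear time, $x\in[0,1]^k$ with $\|Ax-b\|_\infty=O(S^4U\zeta)$.

The theorem thus covers both fixed and free support.

**Corollary 3.**

1. Suppose $\varepsilon$-optimal barycenter weights for such instances can be found in time $n^\alpha\,\mathrm{polylog}(n/\varepsilon)$, with $\alpha\ge1$. Then every feasible box system can be solved to residual $\zeta$ in time $S^\alpha\,\mathrm{polylog}(SU/\zeta)$.
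2. There is no totally unimodular formulation of the three-measure problem, *of any size*, whose right-hand sides are integer affine functions of the input masses and whose optimal solutions give barycenters through an integer linear map. In particular, there is no such minimum-cost flow formulation.

So extending the high-accuracy $\widetilde O(n^2)$ bound from two measures to three would solve sparse linear programs in nearly quadratic time. To my knowledge this is open even for sparse linear equations (see Peng–Vempala 2021; Nie 2022).

### Method and credit

The dual problem has $mn^2$ constraints but only $2mn$ variables. We run $\widetilde O(1/\varepsilon)$ rounds of a solver on a growing sample of $\widetilde O(mn/\varepsilon)$ constraints. The difficulty is to find violated constraints without rereading the costs in every round. We design the solver so that a typical slack changes appreciably only polylogarithmically often *during the entire run*. A graph data structure then pays only for those changes.

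Several ingredients are borrowed:

- Sampling with doubling comes from Clarkson (1995), and was used for matchings by Assadi (2024).
- The solver draws on level methods (Lemaréchal–Nemirovski–Nesterov; Lan), subspace search (Nemirovski), optimistic prediction (Rakhlin–Sridharan), and Sherman's (2017) row-weighted quadratic regularizer.
- Lazy slack maintenance on dyadic time scales comes from robust interior-point methods.
- The data structure uses classical ball growing (Awerbuch; Leighton–Rao).

The only algorithm used as a black box is the ellipsoid method, in logarithmic dimension.

## 2. Reduction to a feasibility problem

Let $E$ be a set of $N$ arcs on $\{1,\dots,d\}$, with costs $c_e\in[0,1]$. The *slack* of $e=(i,j)$ is
$$s_e(x)=c_e-x_i+x_j.$$
It lies in $[-2,3]$ for $x\in[-1,1]^d$. Let $A$ have $d$ columns and at most $d$ rows, each of $\ell_1$-norm at most 1, and let $\|b\|_\infty\le1$.

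**Theorem 4.** In expected time $\widetilde O(N+\mathrm{nnz}(A)/\varepsilon+d/\varepsilon^2)$ one can find one of the following:

- **(a)** $x\in[-1,1]^d$ with $\|Ax-b\|_\infty\le\varepsilon$ and $s_e(x)\ge-\varepsilon$ for all $e\in E$;
- **(b)** vectors $y$ and $Y\ge0$ such that $\langle y,Ax-b\rangle-\sum_eY_es_e(x)>0$ for all $x\in[-1,1]^d$.

### Proof of Theorem 1 from Theorem 4

Scale the costs so that $\bar C=1/2$. For $\lambda\in(0,1/2]$, apply Theorem 4 with accuracy $\varepsilon'=\varepsilon/8$ to the system
$$f_{ki}-g_{kj}\le (C_k)_{ij},\qquad \sum_k\omega_kg_k=0,\qquad \sum_k\omega_k\langle u^k,f_k\rangle=\lambda .$$
Here $d=2mn$, $N=mn^2$ and $\mathrm{nnz}(A)\le 2mn$.

In case (a), summing the inequalities against optimal plans gives $\mathrm{OPT}\ge\lambda-3\varepsilon'$.

In case (b), write $y=(q,-\alpha)$, where $-\alpha$ multiplies the last equation. Taking $f=g=0$ shows that $\alpha>0$. Normalize $\alpha=1$ and write $Y_{kij}=\omega_k(X_k)_{ij}$. Minimizing over the box gives
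$$\sum_k\omega_k\big(\langle C_k,X_k\rangle+a_k+b_k\big)<\lambda,$$
where $a_k=\|X_k\mathbf 1-u^k\|_1$ and $b_k=\|X_k^\top\mathbf 1-q\|_1$.

We round these matrices. Rescale each row of $X_k$ to its required sum, placing the mass of a zero row in the first column. This adds at most $a_k/2$ to its cost. The new column marginal $p_k$ satisfies $\|p_k-q\|_1\le a_k+b_k$.

Let $p$ be the $p_k$ closest to $q$, so that $\|p_k-p\|_1\le2(a_k+b_k)$ for every $k$. Move mass greedily within rows, from columns that exceed $p$ to columns that fall short. This moves at most $a_k+b_k$ mass and adds at most $(a_k+b_k)/2$ to the cost. In time $O(mn^2)$ we obtain a feasible solution of cost less than $\lambda$.

Bisection on $\lambda$, starting from any feasible solution, now gives cost at most $\mathrm{OPT}+4\varepsilon'=\mathrm{OPT}+\varepsilon\bar C$.

For the lower bound, take $n\ge64$ and uniform $\omega$ and $u^k$. Let each cost entry independently be 0 with probability $8/n$, and 1 otherwise. Greedy matching on the zeros of $C_k$ leaves at most $\sum_{j\ge1}(1-8/n)^j\le n/8$ rows unmatched in expectation. Hence $\mathbb E\,\mathrm{OPT}\le1/8$.

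We may assume that the algorithm's output is always feasible. Its expected cost is then at most $\frac18+\frac14+\frac13=\frac{17}{24}$. If it reads $Q$ entries in expectation, it finds $8Q/n$ zeros in expectation, and each carries weighted mass at most $1/(mn)$. Unread entries have conditional mean $1-8/n$. The expected cost is therefore at least $1-8/n-8Q/(mn^2)$, which forces $Q\ge mn^2/48$. ∎

### Notation for Sections 3–5

Let $T$ be a power of two, chosen at the end. Put
$$\Gamma=2(N+d+\mathrm{nnz}(A)+T),\qquad \Lambda=\lceil\log_2\Gamma\rceil .$$
A *dyadic pair* is a pair $(j2^i,(j+1)2^i)$ with integers $i,j\ge0$. For a real sequence $\rho=(\rho_0,\rho_1,\dots)$ of length at most $T$, define two jump counts:

- $J_\eta(\rho)$ is the largest number of intervals $[t',t]$ with disjoint interiors and $|\rho_t-\rho_{t'}|\ge\eta$;
- $J^{\rm dy}_\eta(\rho)$ is the number of dyadic pairs $(t',t)$ with $|\rho_t-\rho_{t'}|\ge\eta$.

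Every interval is a concatenation of at most $2\Lambda$ dyadic intervals, so
$$J_\eta(\rho)\le J^{\rm dy}_{\eta/(2\Lambda)}(\rho).\tag{1}$$

## 3. A solver with stable slacks

The solver runs in rounds $t=0,\dots,T-1$ and sees only the *active* arcs. Further arcs may be activated before each round, in any adaptive way, and they stay active. Let $R$ be the set of arcs active in round 0. Let $P\le\Gamma$ be the sum of $d$, the number of rows of $A$, and the number of arcs ever activated.

**Lemma 5.** There is a deterministic solver that takes time $\widetilde O(P+\mathrm{nnz}(A))$ per round. In each round it either stops with outcome (b), or outputs $x_t\in[-1,1]^d$ and numbers $\sigma_{t,e}\in[0,3]$ for the active arcs. With $B=108\Lambda^2$, the completed rounds satisfy:

**(i)** For every interval $I$ of rounds and every arc $e$ active throughout $I$,
$$\Big\|\sum_{t\in I}(Ax_t-b)\Big\|_\infty\le B,\qquad \Big|\sum_{t\in I}\big(\sigma_{t,e}-s_e(x_t)\big)\Big|\le B.$$

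**(ii)** For $0<\eta\le1$, the sequences $\ell_e=(\ln(\sigma_{t,e}+1/T))_t$ satisfy
$$\sum_{e\in R}J^{\rm dy}_\eta(\ell_e)=O(P\Lambda^2/\eta^2).$$

**Proof.** Let $z=(x,\sigma)$ range over the box $Z$ given by $x\in[-1,1]^d$ and $\sigma_e\in[0,3]$. The *rows* are the affine functions $(Ax-b)_a$, together with $\sigma_e-s_e(x)$ for each active arc. Write them as $h_a(z)$, with linear part $\sum_iH_{ai}z_i$. Then $\sum_i|H_{ai}|\le3$, and $|h_a|\le5$ on $Z$.

Put $\psi_a(z)=3\sum_i|H_{ai}|z_i^2$. On $Z$ we have $0\le\psi_a\le33$. By Cauchy–Schwarz,
$$(h_a(z)-h_a(z'))^2\le\psi_a(z-z').\tag{2}$$

Each row carries a weight $v_a$, a residual $r_a$ and a prediction $\hat h_a$. When the row first appears, these are $1,0,0$. Earlier multiplier vectors are padded with zeros, and earlier functions ignore new variables.

**Round $t$.** Let $\delta=(500\Gamma^4)^{-2}$. Using the current weights, define
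$$\Psi_t(z)=\|x\|_2^2+\sum_av_a\psi_a(z)+\sum_{e\in R}\ln\frac4{\sigma_e+1/T},$$
$$Q_t(y)=\min_{z\in Z}\{\Psi_t(z)+\langle y,h(z)\rangle\}-\tfrac\delta2\|y\|_2^2 .$$
Let $q_t=(v_a(r_a+\hat h_a))_a$. Let $\mathcal L_t$ be the span of $q_t$ and of all $y_{t'}$ for which $(t',t)$ is a dyadic pair.

1. Approximately maximize $Q_t$ on $\mathcal L_t$. Precisely, find $y_t\in\mathcal L_t$ whose inner minimizer $z_t$ satisfies
$$|\langle w,h(z_t)-\delta y_t\rangle|\le\delta\|w\|_2\quad\text{for all }w\in\mathcal L_t.\tag{3}$$
2. If $\min_Z\langle y_t,h\rangle>0$, stop.
3. Output $z_t$. Set $r\leftarrow r+h(z_t)$ and $\hat h\leftarrow h(z_t)$.
4. *Reset* each row with $|r_a|\ge13\Lambda$: set $r_a\leftarrow0$ and $v_a\leftarrow2v_a$.

**Cost of a round.** The inner problem is separable, and each coordinate is found by solving an equation of degree at most two and clipping. So $Q_t$ and its gradient $h(z)-\delta y$ take time $O(P+\mathrm{nnz}(A))$ to evaluate.

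The function $Q_t$ is $\delta$-strongly concave. Its gradient is $O(P)$-Lipschitz because $\Psi_t$ is 2-strongly convex. Its maximizer on $\mathcal L_t$ has norm at most $5\sqrt P/\delta$. Since $\dim\mathcal L_t=O(\Lambda)$, the ellipsoid method makes the projected gradient at most $\delta$ in $\Lambda^{O(1)}$ evaluations. This is (3).

**Stopping gives (b).** In the inequality of step 2, set $\sigma_e=0$ if $y_{t,e}\ge0$, and $\sigma_e=3$ otherwise. Terms of the second kind are nonpositive and can be dropped. This gives (b) with $Y_e=\max(y_{t,e},0)$.

**An energy inequality.** We prove by induction that $\sum_av_a\le2P$ at all times. Assume this at the start of every round up to a given completed round. All estimates below concern those rounds.

Put $\mathcal E_t=\Psi_t(z_t)+\frac\delta2\|y_t\|^2$. Since the solver did not stop, some $z\in Z$ has $\langle y_t,h(z)\rangle\le0$. Hence
$$\Psi_t(z_t)+\langle y_t,h(z_t)\rangle\le\max_Z\Psi_t\le P(67+\ln4T).$$
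By (3), $\langle y_t,h(z_t)\rangle\ge\delta\|y_t\|^2-\delta\|y_t\|\ge\frac\delta2\|y_t\|^2-1$. Therefore
$$0\le\mathcal E_t\le70P\Lambda.\tag{4}$$
It follows that $\delta\|y_t\|\le12\Gamma\sqrt\delta$. Also $\|q_t\|\le2P(13\Lambda+5)\le36\Gamma^2$. By (3) and the choice of $\delta$,
$$2\delta\|y_t\|\le1/T,\qquad\langle q_t,h(z_t)\rangle\le1/T.\tag{5}$$

Let $D_t$ be the Bregman divergence of $\Psi_t$, and let $(t',t)$ be a dyadic pair. The optimality of $z_{t'}$ gives
$$D_{t'}(z_t,z_{t'})\le\Psi_{t'}(z_t)-\Psi_{t'}(z_{t'})+\langle y_{t'},h(z_t)-h(z_{t'})\rangle.$$
Weights only increase, so $\Psi_{t'}\le\Psi_t$. The vector $y_{t'}$ lies in both $\mathcal L_{t'}$ and $\mathcal L_t$. By (3) and (5), the inner product is therefore at most
$$\delta\langle y_{t'},y_t-y_{t'}\rangle+2\delta\|y_{t'}\|\le\tfrac\delta2\|y_t\|^2-\tfrac\delta2\|y_{t'}\|^2+1/T.$$
Thus $D_{t'}(z_t,z_{t'})\le\mathcal E_t-\mathcal E_{t'}+1/T$. For each fixed length $2^i$, these inequalities telescope:
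$$\sum_{\substack{(t',t)\text{ dyadic}\\ t-t'=2^i}}D_{t'}(z_t,z_{t'})\le70P\Lambda+1.\tag{6}$$

**Closing the induction.** Consider $\Theta=\sum_av_ar_a^2$, which starts at 0. Step 3 changes it by
$$2\langle q_t,h(z_t)\rangle+\sum_av_a\big[(h_a(z_t)-\hat h_a)^2-\hat h_a^2\big],$$
where $\hat h$ is the prediction before the update.

A new row contributes at most 25 to the sum. The weight of an old row has at most doubled since round $t-1$. By (2), the old rows together contribute at most $2D_{t-1}(z_t,z_{t-1})$. By (5) and (6), the total increase of $\Theta$ so far is at most
$$2+25P+2(70P\Lambda+1)\le169P\Lambda.$$

Resetting a row of weight $v$ lowers $\Theta$ by at least $169\Lambda^2v$ and adds $v$ to the total weight. Since $\Theta\ge0$, all resets so far add at most $P$ to the total weight. The initial weights also sum to at most $P$. This closes the induction.

**Proof of (i).** Each row is reset at most $\log_2(2P)\le\Lambda+1$ times, and its residual never exceeds $13\Lambda+5$ in absolute value. So every partial sum of $h_a(z_t)$, starting from the row's first round, is at most $(\Lambda+2)(13\Lambda+5)\le B/2$ in absolute value. An interval sum is a difference of two such partial sums.

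**Proof of (ii).** The logarithmic term of $e\in R$ contributes $\exp(\Delta)-1-\Delta$ to $D_{t'}(z_t,z_{t'})$, where $\Delta=\ell_{e,t}-\ell_{e,t'}$. This is at least $\eta^2/3$ when $|\Delta|\ge\eta$. Sum (6) over the at most $\Lambda$ lengths. ∎

Activating every arc at the start gives a deterministic $\widetilde O(mn^2/\varepsilon)$ barycenter algorithm, matching the previous record. The next two sections remove the factor $1/\varepsilon$ from the leading term.

## 4. Finding violated arcs by paying only for changes

Fix $\theta\ge1/T$, and put
$$\tau=\frac1{8\Lambda^2},\qquad\kappa_e(x)=\max\{s_e(x)+2\theta,\ \theta\}.$$

**Lemma 6.** There is a deterministic *monitor* that receives at most $T$ points $x^0,x^1,\ldots\in[-1,1]^d$ online. At step $t$ it reports every arc with $s_e(x^t)<-2\theta$, and it reports only arcs with $s_e(x^t)<-\theta$. If it makes $M$ reports in all, its total time is
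$$\widetilde O\Big(N+dT^2+M+\sum_{e\in E}J_{\tau/4}\big((\ln\kappa_e(x^t))_t\big)\Big).$$

**Proof.** To *inspect* an arc at step $t$, compute its slack.

- If the slack is below $-\theta$, report the arc and inspect it again at the next step.
- Otherwise, file it in *group* $(t,\beta)$, where $\beta$ is the integer power of two with $\beta\le\kappa_e(x^t)<2\beta$.

At step 0 all arcs are inspected. There are $O(T\Lambda)$ groups in total, and a group only loses arcs after the step that creates it.

Each group keeps a partition of the endpoints of its initial arcs into *clusters*, starting with one cluster. Every arc still in the group has both ends in the same cluster. The *volume* of a vertex set is the sum of its degrees in the group's initial arc set.

**Processing a group.** At step $t$, process each older group $(t',\beta)$ as follows. Put $\phi=(x^t-x^{t'})/\beta$. While some cluster has $\max\phi-\min\phi>1$, split it in the following way.

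Its subsets $\{\phi\ge\max\phi-\frac12\}$ and $\{\phi\le\min\phi+\frac12\}$ are disjoint, so one of them has at most half its volume. Assume it is the first; the other case is symmetric. Within the cluster, define
$$S_j=\{\phi\ge\max\phi-j\tau\},\qquad0\le j\le4\Lambda^2.$$
Since $(1+\frac1{4\Lambda})^{4\Lambda^2}\ge2^\Lambda\ge2N$, some $j<4\Lambda^2$ satisfies
$$\mathrm{vol}(S_{j+1}\setminus S_j)\le\mathrm{vol}(S_j)/(4\Lambda).\tag{7}$$
Make $S_j$ a separate cluster. Evict from the group all arcs between the two parts, and inspect them.

**Correctness.** An arc that remains in its group has
$$s_e(x^t)\ge s_e(x^{t'})-\beta\ge-2\theta.$$
Every other arc is inspected at step $t$.

**Number of inspections.** Consider a group with $G$ initial arcs. Whenever a vertex lies in the part split off, the volume of its cluster at least halves. So the parts split off have total volume at most $2G\Lambda$ over the life of the group.

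Call an eviction *short* if the values of $\phi$ at the arc's ends differ by at most $\tau$. Such an arc has an end in $S_{j+1}\setminus S_j$. By (7), the group has at most $G/2$ short evictions. Thus short evictions number at most half of all inspections.

In any other eviction, the slack has changed by more than $\tau\beta$ since the arc was filed. Either the arc is now reported, or $\ln\kappa_e$ has changed by at least $\ln(1+\tau/2)\ge\tau/4$. For a fixed arc, the intervals from filing to eviction have disjoint interiors. The number $\mathcal I$ of inspections therefore satisfies
$$\mathcal I\le N+2M+\sum_eJ_{\tau/4}(\ln\kappa_e)+\mathcal I/2.$$

**Time.** At each step, sort every cluster by $\phi$ and form prefix sums of the degrees. This costs $\widetilde O(d)$ per group, hence $\widetilde O(dT^2)$ overall. Both parts of a split remain sorted, so binary searches find each split in time $\widetilde O(1)$. Performing it takes time $O(\mathrm{vol}(S_j))$. All filing and splitting therefore costs $\widetilde O(\mathcal I)$. ∎

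## 5. Proof of Theorem 4

A *window* of length $L\in\{1,2,4,\dots,T\}$ is a set of rounds $I=[jL,(j+1)L)$. Write $\bar x_I$ and $\bar\sigma_{I,e}$ for averages over $I$. Set
$$\eta=\frac{\tau}{8\Lambda},\qquad\theta_L=\frac{8B}{\eta L},\qquad K=c\,d\Lambda,\qquad\pi=\min\Big\{1,\frac{TK}N\Big\},$$
where $c$ is a large absolute constant.

**Algorithm.**

1. Activate each arc independently with probability $\pi$. This is the set $R$.
2. Run the solver of Lemma 5. If it stops, return its certificate.
3. For each $L$, run a monitor with threshold $\theta_L$. Whenever a window $I$ of length $L$ ends, give this monitor $\bar x_I$.
4. When a monitor reports an arc for the $j$-th time, activate the arc before the next round with probability $\min\{1,2^j\pi\}$, using a fresh coin.
5. After $T$ rounds, return $\bar x=\bar x_{[0,T)}$.

### Correctness for every outcome of the coins

If $e$ is active when a window $I$ of length $L$ starts, Lemma 5(i) gives
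$$s_e(\bar x_I)\ge-B/L\ge-\theta_L.\tag{8}$$
So $e$ is not reported for $I$. Since $2^\Lambda\pi\ge1$, each monitor reports each arc at most $\Lambda$ times. Hence each arc is reported for at most $\Lambda^2$ windows in all.

Fix $e$. Starting from $[0,T)$, repeatedly halve any window for which $e$ was reported. Windows of length one are never reported, since $\theta_1\ge2$. This partitions $[0,T)$ into at most $\Lambda^2+1$ unreported windows. On each of them, Lemma 6 gives
$$\sum_{t\in I}s_e(x_t)\ge-2L\theta_L=-16B/\eta.$$
Consequently
$$s_e(\bar x)\ge-\frac{16B(\Lambda^2+1)}{\eta T},\qquad\|A\bar x-b\|_\infty\le\frac BT .$$
Both errors are $\Lambda^{O(1)}/T$. A suitable $T=\widetilde O(1/\varepsilon)$ therefore gives outcome (a).

### Few arcs are activated

Let $\kappa^L_e$ denote $\kappa_e$ with $\theta=\theta_L$. Consider the sets
$$V_L(x)=\{e:s_e(x)<-\theta_L\},\qquad M_L(x,x')=\{e:|\ln\kappa_e^L(x)-\ln\kappa_e^L(x')|\ge\eta\}.$$
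For each $L$, they are determined by the signs of $O(N)$ fixed affine functions of at most $2d$ variables. Any $k$ affine functions on $\mathbb R^{d'}$ have at most $(2k+1)^{d'}$ sign patterns. For large $c$, there are thus at most $e^K/20$ such sets in total, counted over all $L$.

The *$L$-trials* are the initial coin flips and the flips triggered by monitor $L$. Fix $L$ and a set $V$. The process
$$\mathbf 1[\text{all $L$-trials on $V$ so far failed}]\cdot\exp(\text{sum of their probabilities})$$
is a nonnegative supermartingale, because $(1-p)e^p\le1$. It reaches $e^K$ with probability at most $e^{-K}$. By a union bound, with probability at least $0.95$ the following holds for all $L$, all $x$ and all times: if all $L$-trials on $V_L(x)$ have failed, then their probabilities sum to less than $K$.

Assume this event, and let a window $I$ of length $L$ end. All earlier $L$-trials took place before $I$ started. By (8), those on $V_L(\bar x_I)$ all failed. Every reported arc lies in this set, and its new trial has at most twice the probability of its previous $L$-trial. So the new trials have total probability at most $2K$.

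There are fewer than $2T$ windows. Hence all trials together have total probability at most $5TK$. The expected number of successes among the trials made while this running total is at most $5TK$ is itself at most $5TK$. By Markov's inequality, with probability at least $0.85$ at most $50TK$ arcs are ever activated. In that case
$$P=O(TK).\tag{9}$$

### Few slacks change

First fix $L$ and a *sampled* arc $e\in R$. Lemma 5(i) and (8) give
$$|\kappa^L_e(\bar x_I)-(\bar\sigma_{I,e}+2\theta_L)|\le B/L=\eta\theta_L/8,$$
and therefore
$$|\ln\kappa^L_e(\bar x_I)-\ln(\bar\sigma_{I,e}+2\theta_L)|\le\eta/8.\tag{10}$$

Cut the rounds into segments, starting a new segment whenever $\ell_e$ differs by at least $\eta/4$ from its value at the start of the current one. There are at most $J_{\eta/4}(\ell_e)$ cuts.

For two windows inside one segment, the values of $\ln(\bar\sigma_{I,e}+1/T)$ differ by at most $\eta/2$. Replacing $1/T$ by the larger number $2\theta_L$ cannot increase this difference. By (10), the two values of $\ln\kappa^L_e$ differ by less than $\eta$.

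Now regard $\ln\kappa_e^L$ as a sequence indexed by the windows of length $L$. Each cut lies in the time span of at most two dyadic pairs of each length. Using (1),
$$J^{\rm dy}_\eta(\ln\kappa^L_e)\le2\Lambda J_{\eta/4}(\ell_e)\le2\Lambda J^{\rm dy}_{\eta/(8\Lambda)}(\ell_e).$$
Lemma 5(ii) then gives
$$\sum_{e\in R}J^{\rm dy}_\eta(\ln\kappa^L_e)=\widetilde O(P).\tag{11}$$

We transfer this bound to *all* arcs. For a fixed set $V$ with $\pi|V|\ge8K$, Chernoff's bound gives $\Pr[|V\cap R|<\pi|V|/2]\le e^{-K}$. So with probability at least $0.95$, simultaneously for all $L,x,x'$,
$$|M_L(x,x')|\le\frac{2|M_L(x,x')\cap R|+8K}{\pi}.$$
Because this bound is uniform, it applies to the iterates even though they depend on $R$. Sum it over the at most $2T$ dyadic pairs of windows of length $L$. By (1), (9) and (11),
$$\sum_{e\in E}J_{\tau/4}(\ln\kappa^L_e)\le\sum_{e\in E}J^{\rm dy}_\eta(\ln\kappa_e^L)=\widetilde O(TK/\pi)=\widetilde O(N+dT).$$

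### Running time

With probability at least $0.8$, all these bounds hold, whether or not the solver stops early. The solver then takes time $\widetilde O(T\,\mathrm{nnz}(A)+dT^2)$, and the monitors take time $\widetilde O(N+dT^2)$. Restart whenever this budget is exceeded. The expected number of attempts is constant, and every returned answer is correct. This proves Theorem 4, and with it Theorem 1. ∎

## 6. Proof of Theorem 2

We place the three measures on three lines, so that the barycenter problem becomes that of coupling three integer random variables to have sum zero. That question is known as joint mixability (Wang–Wang). We then encode any box system in it. Step 1 follows Itai, De Loera–Onn and Ding–Kyng–Zhang. Step 2 adapts the cycle gadget for three-dimensional matching in Garey–Johnson.

### Step 1: a normal form

Add a variable $x_0$ with the equation $x_0=1$. Write each original equation as an equality of two linear forms with nonnegative integer coefficients. Choose $\ell$ with $2sU\le2^\ell<4sU$. For each variable $x_j=x_{j,0}$, add variables $x_{j,1},\dots,x_{j,\ell}$ with
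$$x_{j,i}+x_{j,i}=x_{j,i-1}.$$
By binary expansion, each linear form divided by $2^\ell$ is a sum of these variables. Compute it by running sums, starting from a variable fixed to 0, and equate the two totals. All auxiliary values lie in $[0,1]$.

Finally, give every occurrence of a variable its own copy, and link consecutive copies by equations. The resulting system has $O(S)$ variables in $[0,1]$ and $O(S)$ equations. Its nonzero coefficients are $\pm1$, each equation has at most three variables, and each variable occurs in one to three equations. Its solution set is affinely isomorphic to $\mathcal P$.

Suppose all these equations hold within $\xi$. Then copies of a variable differ by $O(S\xi)$. The halving chains have error $O(S\xi)$, and the running sums have error $O(S^2\xi)$. Multiplying by $2^\ell$ gives
$$\|Ax-b\|_\infty=O(S^3U\xi).\tag{12}$$

Replace each term $-x$ by $(1-x)-1$. Equation $e$ now says that a sum of $k_e\le3$ *literals*, each of the form $x$ or $1-x$, equals an integer $\rho_e\in[0,k_e]$. Duplicate every equation, and call the duplicate $e'$ the *twin* of $e$.

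### Step 2: zero-sum triples

We first define labels in a free abelian group. Its generators are $w_x$ for each variable, $p_e$ for each equation including twins, and $\Delta_e$ for each original equation. Put $\Delta_{e'}=-\Delta_e$.

The labels form three classes, called $\alpha$, $\beta$ and $\gamma$. Every equation $e$, including twins, has two $\gamma$-labels:
$$\gamma_e^+=p_e\ \text{ of mass }\rho_e,\qquad\gamma_e^-=p_e+\Delta_e\ \text{ of mass }k_e-\rho_e.$$

Let the variable $x$ occur in the original equations $e_1,\dots,e_r$, where $r\le3$, and put $e_{r+i}=e_i'$. For $1\le i\le2r$, let $(\gamma_i,\bar\gamma_i)$ be $(\gamma^+_{e_i},\gamma^-_{e_i})$ if the literal in $e_i$ is $x$, and the reversed pair if it is $1-x$. Define labels belonging to $x$ by
$$\alpha_0=w_x,\qquad\beta_i=-\alpha_{i-1}-\gamma_i,\qquad\alpha_i=\alpha_{i-1}+\gamma_i-\bar\gamma_i .$$

The increments of twins cancel, so $\alpha_{2r}=\alpha_0$. The labels $\alpha_0,\dots,\alpha_{2r-1}$ are distinct, because the generators $\Delta_{e_i}$ appearing in them have the distinct index sets
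$$\emptyset,\ \{1\},\ \dots,\ \{1,\dots,r\},\ \{2,\dots,r\},\ \dots,\ \{r\}.$$
The $\beta_i$ are distinct because they involve different generators $p_{e_i}$. Give every $\alpha$-label and $\beta$-label mass 1. Each class then has total mass $W=\sum_ek_e=O(S)$.

The zero-sum triples with one label from each class are exactly
$$t_i=(\alpha_{i-1},\beta_i,\gamma_i),\qquad\bar t_i=(\alpha_i,\beta_i,\bar\gamma_i),$$
over all variables $x$ and all $i$. Indeed, given $\beta_i$, cancelling $p_{e_i}$ forces the third label to be $\gamma_i$ or $\bar\gamma_i$, and this determines the first.

Put nonnegative weights $z$ on these triples, and require the total weight at each label to equal its mass. The conditions at $\beta_i$ and $\alpha_i$ read, with cyclic indices,
$$z(t_i)+z(\bar t_i)=1,\qquad z(\bar t_i)+z(t_{i+1})=1.\tag{13}$$
They say that all $z(t_i)$ equal one value $x\in[0,1]$, and all $z(\bar t_i)$ equal $1-x$. The conditions at $\gamma_e^\pm$ then say exactly that equation $e$ holds. So the valid weightings form a polytope affinely isomorphic to $\mathcal P$.

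### Step 3: integer labels

Number the generators $1,\dots,G$. Map generator $j$ to the integer $\sum_{i=0}^{14}j^iM^i$, where $M=200G^{14}$.

A sum of three labels, or a difference of two, involves at most 15 generators, with coefficients $a_j$ of magnitude at most 6. Suppose such a combination is nonzero. By the Vandermonde determinant, the integers $\sum_ja_jj^i$ for $0\le i\le14$ are not all zero. Each has magnitude less than $M$, so the image of the combination is nonzero.

The map therefore preserves both the distinctness of labels and the list of zero-sum triples. From now on the labels are integers of magnitude $G^{O(1)}$.

### Step 4: the plane

Place the labels of the three classes at the points
$$\xi_1=(3\alpha,0),\qquad\xi_2=(-3\beta,3\beta),\qquad\xi_3=(-3\gamma,-6\gamma).$$
Dividing their masses by $W$ defines $\mu_1,\mu_2,\mu_3$. The centroid of a triple $t=(\alpha,\beta,\gamma)$ is the lattice point
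$$y_t=(\alpha-\beta-\gamma,\ \beta-2\gamma).$$
Distinct zero-sum triples have distinct centroids. Let $\Omega$ consist of the placed points and the centroids of the zero-sum triples.

Expanding the squares gives, for every $y\in\mathbb R^2$,
$$\frac13\sum_{j=1}^3|y-\xi_j|^2=|y-y_t|^2+(\alpha+\beta+\gamma)^2+\alpha^2+3\beta^2+9\gamma^2.\tag{14}$$
Let $\lambda=\mathbb E[\alpha^2+3\beta^2+9\gamma^2]$, which depends only on the three marginals. The whole construction takes time $\widetilde O(S)$.

Given $\nu$, glue three optimal plans from $\nu$ to the $\mu_j$ along $\nu$. By (14),
$$F(\nu)-\lambda=\mathbb E\big[\,|y-y_t|^2+(\alpha+\beta+\gamma)^2\big]\ge0.\tag{15}$$
Equality forces $\nu=W^{-1}\sum_tz(t)\delta_{y_t}$ for a valid weighting $z$. Conversely, every such measure attains $\lambda$, by (14). This proves part 1.

For part 2, suppose $F(\nu)\le\lambda+\zeta$. Round each atom of $\nu$ to a nearest lattice point, obtaining $\nu'$. Set $z(t)=W\nu'(\{y_t\})$ for each zero-sum triple.

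Unless the random triple has sum zero and $y$ rounds to its centroid, the integrand in (15) is at least $1/4$. This exceptional event thus has probability at most $4\zeta$. So $z$ satisfies every mass condition within $4W\zeta$.

For each variable, set $x=\min\{1,z(t_1)\}$. Each cycle (13) has at most 12 triples, so all normal-form equations hold within $O(W\zeta)$. By (12), $\|Ax-b\|_\infty=O(S^4U\zeta)$. ∎

### Proof of Corollary 3

For part 1, the costs in Theorem 2 are at most $n^{O(1)}$. So accuracy $\varepsilon=\zeta/(US^{O(1)})$ suffices in part 2 of that theorem.

For part 2, take the system $x_0=1$, $x_j+x_j=x_{j-1}$ for $1\le j\le k$. Apply the construction from the copying stage of Step 1 onward. The instance has $O(k)$ points, and its masses are multiples of $1/W$. Its unique barycenter has an atom of mass $2^{-k}/W$.

A solvable totally unimodular program whose right-hand sides are multiples of $1/W$ has an optimal solution in multiples of $1/W$. No integer linear image of that solution is this barycenter. ∎

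## 7. Scope

The power of the logarithm in Theorem 1 is large, and I make no claim about practical speed. The lower bound in Theorem 1 concerns general cost matrices and algorithms that output the plans, as those in the table do. It does not apply to structured costs, or when only $p$ is requested. Corollary 3(1) is a reduction, not an unconditional time lower bound. It remains open how far below $\varepsilon=n^{-1/2}$ nearly linear time extends.
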